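\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}

\title{Sharp Spectral Bounds and Entropy Contraction\\ for Slice Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

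\begin{document}
\maketitle

\begin{abstract}
We show that the spectral gap of every ideal slice sampler equals $1/(1+C)$, where $C$ is the best constant in an explicit one-dimensional Poincar\'e inequality. This gives a necessary and sufficient condition for a positive gap. We then strengthen the known estimate $\gap\ge 1/(k+1)$ in two ways. First, we bound every eigenvalue optimally, on a scale of concavity conditions that reaches from compact support to arbitrarily heavy polynomial tails. Second, we prove that the hypothesis of the known estimate already implies contraction of relative entropy, at the optimal rate $k/(k+1)$. As applications, we find the exact gap of uniform slice sampling for all multivariate Gaussian and $t$-distributions, and we prove dimension-independent gaps of polar slice sampling for heavy-tailed targets. For the standard Cauchy distribution on $\R^d$, the gaps of the two samplers are exactly $1/(2d+1)^2$ and $1/9$.
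\end{abstract}

\section{Introduction}

The output of a Markov chain Monte Carlo method is useful only once the chain is close to its target distribution, so one would like to know how fast this happens. We study this question for \emph{slice sampling}, a family of auxiliary variable methods that is the basis of many practical algorithms, see \cite{Neal}.

Let $\pi$ be a probability measure on $\R^d$ with a possibly unnormalized Lebesgue density $\varrho=\varrho_0\varrho_1$, where $\varrho_0,\varrho_1:\R^d\to[0,\infty)$ are measurable. From the state $x$, the slice sampler moves as follows:
\begin{enumerate}
\item Draw a threshold $T$ uniformly from $(0,\varrho_1(x))$.
\item Draw the new state from the density proportional to $\varrho_0\,\I(\varrho_1>T)$.
\end{enumerate}
We write $P$ for its transition kernel. For $k>0$, the choice $\varrho_0(x)=\norm{x}^{k-d}$ gives the \emph{$k$-polar slice sampling} ($k$-PSS) of Sch\"ar \cite{Schaer}. The case $k=d$ is \emph{uniform slice sampling} (USS), and the case $k=1$ is the \emph{polar slice sampling} (PSS) of Roberts and Rosenthal \cite{RR02}. The speed of the chain is governed by the \emph{level set function}
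\[
\ell(t):=\int_{\R^d}\varrho_0(x)\,\I(\varrho_1(x)>t)\dd x,\qquad t>0 .
\]

Let us review what is known. Roberts and Rosenthal \cite{RR99} gave sufficient conditions on $\ell$ for geometric ergodicity. Natarovskii, Rudolf and Sprungk \cite{NRS} introduced classes $\Lambda_k$, whose main requirement is concavity of $s\mapsto\ell(e^{-s})^{1/k}$, and proved
\begin{equation}\label{eq:known}
\ell\in\Lambda_k\quad\Longrightarrow\quad\gap_\pi(P)\ge\frac1{k+1}
\end{equation}
for USS and $k\in\N$. Rudolf and Sch\"ar \cite{RS} extended this to all factorizations and deduced a gap of at least $1/2$ for PSS on smooth, rotationally invariant targets that are log-concave along rays. Sch\"ar \cite[Theorem 3.3]{Schaer} proved \eqref{eq:known} for all real $k>0$. He also obtained the lower bound $(m-1)/((d+1)(d+m-1))$ for USS on $t$-distributions with $m>2$ degrees of freedom. He left open whether his gap estimates are sharp, and his method covers neither PSS on $t$-distributions nor any of the samplers on targets with Cauchy tails. Later work transfers such estimates to implementable samplers \cite{PRSW}, or bounds Wasserstein distances through the chain of density values \cite{Has}. To our knowledge, \eqref{eq:known} is still the best general gap estimate.

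We measure convergence in two ways. The operator $P$ is self-adjoint and positive semidefinite on $L_2(\pi)$. Its \emph{min-max values} are
\[
\beta_n(P):=\sup_{\dim F=n+1}\ \min_{0\ne f\in F}\frac{\langle Pf,f\rangle_\pi}{\norm{f}_\pi^2},\qquad n\in\N_0,
\]
where $F$ runs through the subspaces of $L_2(\pi)$. They list the eigenvalues above the essential spectrum in decreasing order and, once these are exhausted, equal the top of the essential spectrum. Thus $\beta_0(P)=1$, and the \emph{spectral gap} is $\gap_\pi(P)=1-\beta_1(P)$. The second quantity is the \emph{relative entropy} $\KL(\xi\,|\,\pi):=\int\log(\mathrm d\xi/\mathrm d\pi)\dd\xi$, which is $\infty$ unless $\xi\ll\pi$. Its advantage is that the initial error in relative entropy is often exponentially smaller than the initial error in $L_2(\pi)$.

The gap estimates above all come from Wasserstein contraction. We use instead an exact identity for the threshold step. It yields a formula for the gap of an arbitrary slice sampler (Theorem \ref{thm:exact}) and decides when the gap is positive. Our main result, Theorem \ref{thm:main}, concerns classes $\Lambda_{k,\sigma}$ with $k>0$ and $\sigma<1/k$, where $\Lambda_{k,0}\supset\Lambda_k$ and positive $\sigma$ allows polynomial tails. It gives the maximum of every $\beta_n(P)$ over each class. For $\sigma=0$ it reads
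\[
\beta_n(P)\le\frac{k}{k+n},\qquad n\in\N_0,
\]
and it identifies all cases of equality. The case $n=1$ is \eqref{eq:known}. Finally, Theorem \ref{thm:KL} shows that $\ell\in\Lambda_{k,0}$ implies
\[
\KL(\xi P\,|\,\pi)\le\frac{k}{k+1}\KL(\xi\,|\,\pi)
\]
for every initial distribution $\xi$. With $k=d$, both displays hold for USS on every log-concave target.

Section \ref{sec:exact} contains the exact formula, Section \ref{sec:eig} the eigenvalue estimates with their applications, and Section \ref{sec:KL} the entropy contraction. The results are followed by discussions, in which we also name the sources of the techniques. Three technical lemmas are proved in Appendix \ref{app}.

Multiplying $\varrho_0$ by a constant does not change $P$, so in all proofs we assume $\int\varrho=1$. We write $\norm{\cdot}_\xi$ and $\langle\cdot,\cdot\rangle_\xi$ for the norm and inner product of $L_2(\xi)$, and we identify a probability density on $\R$ with its measure. The letter $E$ always denotes a standard exponential random variable, independent of the current state.

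\section{An Exact Formula for the Spectral Gap}\label{sec:exact}

We work on a logarithmic scale. Put $\mu(\mathrm dx):=\varrho_0(x)\dd x$ and
\[
U:=-\log\varrho_1,\qquad V(s):=\ell(e^{-s})=\mu(U<s),\qquad\tau(s):=e^{-s}V(s),\qquad a:=\inf\{s:V(s)>0\}.
\]
From a state $X$, the threshold step produces $S:=-\log T=U(X)+E$. If $X\sim\pi$, then $(X,S)$ has law $e^{-s}\,\I(U(x)<s)\,\mu(\mathrm dx)\dd s$. Hence $S$ has density $\tau$, and $U(X)$ has law $\nu(\mathrm ds):=e^{-s}\dd V(s)$. The conditional expectations
\[
Ah(x):=\E\,h(U(x)+E),\qquad A^*f(s):=\frac1{V(s)}\int_{\{U<s\}}f\dd\mu
\]
are adjoint contractions between $L_2(\tau)$ and $L_2(\pi)$. They preserve constants and means, and $P=AA^*$. This factorization is also used in \cite{NRS,RS}. The next lemma computes how much norm is lost under $A$.

\begin{lemma}\label{lem:key}
Let $h:\R\to\R$ be bounded and measurable, and let $g(s):=\E\,h(s+E)$. Then $g$ is bounded and Lipschitz, $h=g-g'$ a.e., and every bounded Lipschitz function $g$ arises in this way. Moreover $Ah=g(U)$, and
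\begin{equation}\label{eq:key}
\int g\dd\nu=\int(g-g')\,\tau\dd s,\qquad\norm{h}_\tau^2=\norm{Ah}_\pi^2+\norm{g'}_\tau^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first claims follow from $e^{-s}g(s)=\int_s^\infty e^{-u}h(u)\dd u$. The first identity in \eqref{eq:key} says that $A$ preserves means. Applied to $g^2$, it gives $\norm{Ah}_\pi^2=\int(g^2-2gg')\tau\dd s=\norm{g-g'}_\tau^2-\norm{g'}_\tau^2$.
\end{proof}

\begin{theorem}\label{thm:exact}
For an arbitrary slice sampler, let $C\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:poincare}
\Var_\nu(g)\le C\int g'(s)^2\,\tau(s)\dd s
\end{equation}
for all bounded Lipschitz $g:\R\to\R$. Then $\gap_\pi(P)=1/(1+C)$.
\end{theorem}
\begin{proof}
The number $\beta_1(P)$ is the squared norm of $A^*$ on centered functions, and hence also that of $A$. Bounded functions are dense in $L_2(\tau)$, so Lemma \ref{lem:key} gives
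\begin{equation}\label{eq:gapvar}
\gap_\pi(P)=\inf_g\frac{\norm{g'}_\tau^2}{\Var_\tau(g-g')}=\inf_g\frac{\norm{g'}_\tau^2}{\norm{g'}_\tau^2+\Var_\nu(g)},
\end{equation}
where $g$ runs through the bounded Lipschitz functions that are not constant on $(a,\infty)$.
\end{proof}

\begin{corollary}\label{cor:twosided}
The following hold for every slice sampler.
\begin{enumerate}[(i)]
\item Let $u$ be a median of $\nu$ and, with $0\cdot\infty:=0$, let
\[
B:=\max\Big\{\sup_{s>u}\ \nu([s,\infty))\int_u^s\frac{\mathrm dr}{\tau(r)},\ \ \sup_{s<u}\ \nu((-\infty,s])\int_s^u\frac{\mathrm dr}{\tau(r)}\Big\}.
\]
Then $1+B/2\le1/\gap_\pi(P)\le1+4B$.
\item One has $\gap_\pi(P)>0$ if and only if
\[
K:=\sup_{t:\ \ell(t)>0}\frac{\min\{\int_0^t\ell,\ \int_t^\infty\ell\}}{t\,\ell(t)}<\infty .
\]
More precisely, $(K-1)/2\le1/\gap_\pi(P)\le(2K+1)^2$.
\item One has $1/\gap_\pi(P)\ge1+\Var_\pi(\log\varrho_1)$. If $\varrho_0$ and $\varrho_1$ are log-concave, then also $1/\gap_\pi(P)\le20\,(1+\Var_\pi(\log\varrho_1))$.
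\end{enumerate}
\end{corollary}
\begin{proof}
(i) Muckenhoupt's theorem \cite{Muck} states that $\int_{(u,\infty)}(g-g(u))^2\dd\nu\le4B_+\int_u^\infty g'^2\tau\dd s$, where $B_+$ is the first supremum in $B$. Together with its mirror image this gives $C\le4B$. Conversely, let $s>u$ and $g(r):=\int_{-\infty}^r\I(u<v<s)\min\{j,1/\tau(v)\}\dd v$. Since $g$ vanishes on a set of $\nu$-measure at least $1/2$, we have $\Var_\nu(g)\ge\frac12\norm{g}_\nu^2\ge\frac12\nu([s,\infty))g(s)^2$, while $\norm{g'}_\tau^2\le g(s)$. Letting $j\to\infty$ and treating $s<u$ in the same way gives $C\ge B/2$.

(ii) If $F$ is the distribution function of $\tau$, then $K=\sup_{s>a}\min\{F(s),1-F(s)\}/\tau(s)$. In \eqref{eq:gapvar} we may assume that $g$ vanishes at the median of $\tau$. Then
\[
\norm{g}_\tau^2\le\int|2gg'|\min\{F,1-F\}\dd s\le2K\norm{g}_\tau\norm{g'}_\tau .
\]
So $\norm{g-g'}_\tau\le(2K+1)\norm{g'}_\tau$, which is the upper bound. For the lower bound take $f:=\I(U<s)$. Then $\langle f-Pf,f\rangle_\pi$ is the stationary probability of a step from $\{U<s\}$ to its complement. Such a step requires $U(X)<s<S$, an event of probability $\tau(s)$. Since $\pi(U<s)=F(s)+\tau(s)$, we have $\Var_\pi(f)\ge\frac12(\min\{F(s),1-F(s)\}-\tau(s))$. Divide by $\tau(s)$ and take the supremum.

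(iii) Truncations of $g(s)=s$ in \eqref{eq:poincare} give $C\ge\Var_\pi(U)$. If both factors are log-concave, so is the density of $(X,S)$, and by Pr\'ekopa's theorem so is its marginal $\tau$. For a log-concave density on $\R$, the quantity $K^2$ is at most three times the variance \cite[Proposition 4.1]{Bobkov}. Here the variance is $1+\Var_\pi(U)$. Now use (ii) and $(2\sqrt3+1)^2<20$.
\end{proof}

\begin{discussion}\label{dis:exact}\
\begin{enumerate}[(a)]
\item If $\varrho_1$ is bounded, then $\int_t^\infty\ell\le\ell(t)\sup\varrho_1$. The gap is then positive if and only if $\int_0^t\ell=O(t\,\ell(t))$ as $t\to0$. Unlike the sufficient conditions of \cite{RR99}, this involves no derivative of $\ell$.
\item Both bounds in (iii) apply to a Gaussian prior $\varrho_0$ with an arbitrary log-concave likelihood $\varrho_1$.
\item The dimension independence of PSS does not survive even mild anisotropy. Let $d$ be even and $\pi=\mathcal N(0,\Sigma)$, where half of the eigenvalues of $\Sigma$ equal $1$ and half equal $2$. Write $X=R\,\Sigma^{1/2}\Theta$, with $\Theta$ uniform on the sphere and independent of $R$. Then $U(X)$ is a function of $R$ minus $\frac{d-1}2\log(1+Y)$, where $Y=\Theta^T\Sigma\Theta-1\sim\mathrm{Beta}(d/4,d/4)$. Since $\Var\log(1+Y)\ge\frac14\Var Y=1/(8d+16)$, part (iii) gives $\gap_\pi(P)\le32(d+2)/(d-1)^2$.
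\end{enumerate}
\end{discussion}

\section{Sharp Eigenvalue Estimates}\label{sec:eig}

\subsection{General Tool}

Let $w_\sigma(s):=(e^{\sigma s}-1)/\sigma$ for $\sigma\ne0$, and $w_0(s):=s$.

\begin{definition}\label{def:class}
Let $k>0$ and $\sigma\in(-\infty,1/k)$. A level set function $\ell$ belongs to $\Lambda_{k,\sigma}$ if there is a concave function $\psi$ on the interval $w_\sigma((a,\infty))$ with
\[
V(s)^{1/k}=\psi(w_\sigma(s)),\qquad s>a .
\]
We call $\ell$ \emph{extremal} if $a>-\infty$ and $V(s)$ is a constant multiple of $w_\sigma(s-a)^k$ for $s>a$. We set $\gamma_*:=(1/\sigma-k)/2$ if $\sigma>0$, and $\gamma_*:=\infty$ otherwise.
\end{definition}

By \cite[Proposition A.6]{Schaer}, $\Lambda_k\subset\Lambda_{k,0}$. Every class has extremal members, for example that of $k$-PSS with $\varrho_1(x)=(1+\sigma\norm{x})_+^{-1/\sigma}$, read as $e^{-\norm{x}}$ when $\sigma=0$.

\begin{theorem}\label{thm:main}
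Let $\ell\in\Lambda_{k,\sigma}$. Then for all $n\in\N_0$,
\begin{equation}\label{eq:main}
\beta_n(P)\le\frac{k}{(k+\gamma)(1-\gamma\sigma)},\qquad\text{where }\gamma:=\min\{n,\gamma_*\}.
\end{equation}
For $1\le n<\gamma_*$, equality holds if and only if $\ell$ is extremal. For $n\ge\gamma_*$, equality holds whenever $t^{k\sigma}\ell(t)$ has a finite positive limit as $t\to0$, and in particular if $\ell$ is extremal.
\end{theorem}

\begin{proof}
Put $\lambda_n:=1/\beta_n(P)-1\in[0,\infty]$ and
\[
c_\sigma(\gamma):=(1+\gamma/k)(1-\gamma\sigma)-1=(1-\gamma\sigma)\gamma/k-\gamma\sigma .
\]
The function $c_\sigma$ is increasing on $[0,\gamma_*)$, and \eqref{eq:main} says $\lambda_n\ge c_\sigma(\min\{n,\gamma_*\})$. We prove this directly when $\gamma_*\le1$. Otherwise we compare $\lambda_{n+1}$ with the value $\lambda_n$ of a second slice sampler, whose $\gamma_*$ is smaller by one.

\medskip\noindent\emph{Step 1: Completing the square.}
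If $V$ is constant on $(a,\infty)$, then $P$ samples exactly from $\pi$, so $\lambda_1=\infty$ and \eqref{eq:main} is strict for $n\ge1$. Otherwise, by Lemma \ref{lem:reg}, $a$ is finite and there is $b\in(a,\infty]$ such that, with $q:=V/V'$ on $(a,b)$,
\[
\nu=\tau(a+)\,\delta_a+\I(a<s<b)\,\frac{\tau}{q}\dd s,\qquad\Delta:=\mathrm dq-(1/k-\sigma q)\dd s\ \ge0 .
\]
Here $\mathrm dq$ is a Stieltjes measure on $(a,b)$. Let $\D$ be the space of bounded measurable $f$ with $\int f\dd\nu=0$ that vanish outside the union of $\{a\}$ and a compact subinterval of $(a,b)$. For $f\in\D$ define
\[
y(s):=\int_{[a,s)}f\dd\nu,\qquad M(f):=\int_a^b\frac{y^2}{\tau}\dd s .
\]
The function $y$ is Lipschitz on $(a,\infty)$, with $y'=f\tau/q$ a.e.\ on $(a,b)$. It equals $f(a)\tau(a+)$ near $a$, and it vanishes from some point below $b$ onwards.

Let $p$ be right-continuous on $(a,b)$ and of bounded variation on $(a,b']$ for each $b'<b$. Since $(1/\tau)'=(1-1/q)/\tau$, integration by parts over $(a,b)$ gives
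\[
\int(y^2)'\,\frac{p-1}{\tau}\dd s=-(p(a+)-1)f(a)^2\tau(a+)-\int\frac{y^2}{\tau}\big[\mathrm dp+(p-1)(1-1/q)\dd s\big].
\]
All terms are finite: if $\tau(a+)=0$, then $y$ vanishes near $a$, and otherwise $1/\tau$ is bounded and $1/q=(\log V)'$ is integrable near $a$. Combining this with $\norm{f}_\nu^2=f(a)^2\tau(a+)+\int qy'^2/\tau\dd s$, we obtain
\begin{equation}\label{eq:square}
\norm{f}_\nu^2=p(a+)f(a)^2\tau(a+)+\int\frac{(qy'+(p-1)y)^2}{q\tau}\dd s+\int\frac{y^2}{\tau}\dd Q_p,
\end{equation}
where $Q_p:=\mathrm dp+(p-1)(1-p/q)\dd s$. The link to the spectrum is Lemma \ref{lem:test}:
\begin{equation}\label{eq:test}
\text{if }\lambda>\lambda_{n+1}\text{, then }\norm{f}_\nu^2\le\lambda M(f)\text{ on an $(n+1)$-dimensional subspace of }\D\subset L_2(\nu).
\end{equation}

\medskip\noindent\emph{Step 2: The case $\gamma_*\le1$.}
Here $\sigma>0$. Write $\gamma=\gamma_*$ and $q_*:=1/(k\sigma)$, note that $1-\gamma\sigma=(1+k\sigma)/2>0$, and choose
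\[
p:=(1-\gamma\sigma)\min\{q,q_*\}.
\]
Because $\mathrm d(e^{\sigma s}(q-q_*))=e^{\sigma s}\Delta\ge0$, the set $\{q<q_*\}$ is an interval $(a,s_0)$, possibly empty. On it we have $1-p/q=\gamma\sigma$ and $(1-\gamma)\sigma q\le(1-\gamma)/k$, so
\[
Q_p\ge\big[(1-\gamma\sigma)\big(1/k-(1-\gamma)\sigma q\big)-\gamma\sigma\big]\dd s\ge c_\sigma(\gamma)\dd s .
\]
On the rest of $(a,b)$, the function $p$ takes its maximal value $(1-\gamma\sigma)q_*>1$. There $\mathrm dp\ge0$ and $1-p/q\ge\gamma\sigma$, so
\[
Q_p\ge\big((1-\gamma\sigma)q_*-1\big)\gamma\sigma\dd s=c_\sigma(\gamma)\dd s .
\]
By \eqref{eq:square}, $\norm{f}_\nu^2\ge c_\sigma(\gamma_*)M(f)$ on $\D$. By \eqref{eq:test}, $\lambda_n\ge\lambda_1\ge c_\sigma(\gamma_*)$ for all $n\ge1$.

\medskip\noindent\emph{Step 3: The case $\gamma_*>1$.}
Now $(k+2)\sigma<1$, so that $\alpha:=1-\sigma>0$ and $\theta:=1-2\sigma>\max\{0,k\sigma\}$. Consider the slice sampler with factors $\varrho_0$ and $\varrho_1^\theta$, and mark its objects with a tilde. Concavity of $\psi$ gives $V=O((1+|w_\sigma|)^k)$, so its normalizing constant $\tilde Z=\theta\int_a^\infty e^{-\theta s}V(s)\dd s$ is finite. We have $\tilde V(s)=V(s/\theta)/\tilde Z$ and $w_{\sigma/\theta}(s)=\theta w_\sigma(s/\theta)$. Hence $\tilde\ell\in\Lambda_{k,\sigma/\theta}$, and $\tilde\ell$ is extremal if and only if $\ell$ is. Direct computation gives
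\begin{equation}\label{eq:shift}
\tilde\gamma_*=\gamma_*-1,\qquad c_\sigma(1)+\theta\,c_{\sigma/\theta}(\gamma)=c_\sigma(\gamma+1).
\end{equation}

For $f\in\D$ put $z(s):=e^{\alpha s}y(s)$. Define $\tilde f$ on $\R^d$ as $(z'/V')(U)$ on $\{a<U<b\}$, as $e^{-\sigma a}f(a)$ on $\{U=a\}$, and as $0$ elsewhere. Then $\int_{\{U<s\}}\tilde f\dd\mu=z(s)$ for all $s>a$. Using $2\alpha-\theta=1$, we find
\begin{align}
\tilde Z\,\langle\tilde P\tilde f,\tilde f\rangle_{\tilde\pi}&=\theta\int\Big(\frac zV\Big)^2e^{-\theta s}V\dd s=\theta M(f),\label{eq:tP}\\
\tilde Z\,\norm{\tilde f}_{\tilde\pi}^2&=f(a)^2\tau(a+)+\int\frac{z'^2e^{-\theta s}}{V'}\dd s=f(a)^2\tau(a+)+\int\frac{q\,(y'+\alpha y)^2}{\tau}\dd s .\notag
\end{align}
In \eqref{eq:square} choose $p:=1+\alpha q$. Then $Q_p=\alpha\Delta+\alpha(1/k-1)\dd s$. Since $\theta+\alpha(1/k-1)=c_\sigma(1)$, we arrive at the identity
\begin{equation}\label{eq:ladder}
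\norm{f}_\nu^2=c_\sigma(1)M(f)+\tilde Z\,\langle\tilde f-\tilde P\tilde f,\tilde f\rangle_{\tilde\pi}+\alpha\,q(a+)\tau(a+)f(a)^2+\alpha\int\frac{y^2}{\tau}\dd\Delta .
\end{equation}
Its last three terms are non-negative.

Let $\lambda>\lambda_{n+1}$. On the subspace from \eqref{eq:test}, the linear map $f\mapsto\tilde f$ is injective by \eqref{eq:tP}, and \eqref{eq:ladder} gives
\[
\langle\tilde f-\tilde P\tilde f,\tilde f\rangle_{\tilde\pi}\le\frac{\lambda-c_\sigma(1)}{\theta}\,\langle\tilde P\tilde f,\tilde f\rangle_{\tilde\pi}.
\]
So $\tilde\lambda_n\le(\lambda-c_\sigma(1))/\theta$, and therefore
\begin{equation}\label{eq:rec}
\lambda_{n+1}\ge c_\sigma(1)+\theta\,\tilde\lambda_n .
\end{equation}
Now \eqref{eq:main} follows by induction on $n$, for all $\sigma$ at once. The case $n=0$ is trivial. The induction step is Step 2 if $\gamma_*\le1$, and it is \eqref{eq:rec} together with \eqref{eq:shift} if $\gamma_*>1$.

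\medskip\noindent\emph{Step 4: Equality for some $1\le n<\gamma_*$ forces $\ell$ to be extremal.}
If $n\ge2$, then \eqref{eq:shift} and \eqref{eq:rec} show that equality passes to $\tilde\lambda_{n-1}$. So it suffices to treat $n=1$. By \eqref{eq:test}, there are $f_j\in\D$ with $M(f_j)=1$ for which the last three terms of \eqref{eq:ladder} tend to zero. We already know that $\tilde P$ has a positive gap, so $\Var_{\tilde\pi}(\tilde f_j)\to0$. By \eqref{eq:tP}, after changing signs, $\tilde f_j$ converges in $L_2(\tilde\pi)$ to a constant $c_0>0$. Thus $z_j(s)\to c_0V(s)>0$ for every $s>a$.

Since $z_j$ vanishes beyond $b$, we get $b=\infty$. Fatou's lemma gives $\Delta=0$, so $\psi$ is affine by Lemma \ref{lem:reg}. If $V(a+)$ were positive, then $q(a+)\tau(a+)>0$ and $f_j(a)\to c_0e^{\sigma a}$, so the third term of \eqref{eq:ladder} would not tend to zero. Hence $V(s)^{1/k}$ is a multiple of $w_\sigma(s)-w_\sigma(a)=e^{\sigma a}w_\sigma(s-a)$.

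\medskip\noindent\emph{Step 5: Sufficient conditions for equality.}
Let $\ell$ be extremal and $n<\gamma_*$, that is, $(2n+k)\sigma<1$. Then $R:=w_\sigma(U-a)$ satisfies $R^n\in L_2(\pi)$. One transition replaces $R$ by
\[
Y\,w_\sigma(U-a+E)=Y\big(e^{\sigma E}R+w_\sigma(E)\big),
\]
where $Y^k$ is uniform on $(0,1)$ and independent of $(R,E)$. So $P$ acts triangularly on the polynomials in $R$ of degree at most $n$, with diagonal entries $\E(Ye^{\sigma E})^j=1/(1+c_\sigma(j))$, $0\le j\le n$. As $P$ is self-adjoint, $\beta_n(P)\ge1/(1+c_\sigma(n))$.

Finally, let $\sigma>0$ and $t^{k\sigma}\ell(t)\to c\in(0,\infty)$. Then $\tau(s)\sim ce^{-2\eta s}$ as $s\to\infty$, where $\eta:=(1-k\sigma)/2$. Fix $n$ and $\eps>0$. By dilation, there is an $(n+1)$-dimensional space of smooth, compactly supported $\varphi$ on which $\int\varphi'^2\le\eps\int\varphi^2$. Put $g(s):=e^{\eta s}\varphi(s-L)$ and $h:=g-g'$. By Lemma \ref{lem:key}, as $L\to\infty$ and uniformly in $\varphi\ne0$,
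\[
\frac{\norm{Ah}_\pi^2}{\norm{h}_\tau^2}=1-\frac{\norm{g'}_\tau^2}{\norm{h}_\tau^2}\longrightarrow1-\frac{\eta^2\int\varphi^2+\int\varphi'^2}{(1-\eta)^2\int\varphi^2+\int\varphi'^2}\ge\frac{k\sigma}{(1-\eta)^2+\eps}.
\]
Lemma \ref{lem:minmax} now gives $\beta_n(P)\ge4k\sigma/(1+k\sigma)^2=1/(1+c_\sigma(\gamma_*))$.
\end{proof}

For applications it is convenient to write $\sigma=1/(k+m)$ with $m\in(0,\infty]$. Then $\gamma_*=m/2$, and the case $n=1$ of the theorem says that $\ell\in\Lambda_{k,1/(k+m)}$ implies
\begin{equation}\label{eq:G}
\gap_\pi(P)\ge G(k,m):=
\begin{cases}
\dfrac{m^2}{(2k+m)^2}&0<m\le2,\\[2.5ex]
\dfrac{m-1}{(k+1)(k+m-1)}&2\le m<\infty,\\[2.5ex]
\dfrac1{k+1}&m=\infty .
\end{cases}
\end{equation}

\begin{discussion}\
\begin{enumerate}[(a)]
\item The last line of \eqref{eq:G} is \cite[Theorem 3.3]{Schaer}, without its requirements that $\ell$ be continuous and strictly decreasing. For $\sigma\le0$ the theorem also shows that $P$ is a Hilbert--Schmidt operator.
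\item The range $\sigma<1/k$ cannot be enlarged. For $k$-PSS with $\varrho_1(x)=W(\norm{x})^{-k}$ and the convex function $W(r)=(e+r)\log^{2/k}(e+r)$, the concavity condition holds with $\sigma=1/k$. But $\tau(s)$ is of order $s^{-2}$ as $s\to\infty$, so the gap is zero by Corollary \ref{cor:twosided}(ii).
\item Identity \eqref{eq:square} is a ground state transformation. For diffusions, such transformations underlie the gap formula of Chen and Wang \cite{CW} and its extension to higher eigenvalues by Bonnefont and Joulin \cite{BJ}. The shift of parameters in Step 3 is modeled on the factorization method \cite{IH}. A comparison of whole spectra for strongly log-concave diffusions is due to Milman \cite{Milman}. Polynomial eigenfunctions as in Step 5 are a familiar feature of Gibbs samplers \cite{DKS}.
\end{enumerate}
\end{discussion}

\subsection{Targets without Rotational Symmetry}

\begin{corollary}\label{cor:USS}
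Let $\sigma<1/d$, and suppose that $\{\varrho>0\}$ is a convex set on which $w_\sigma(-\log\varrho)$ is convex. Then USS has $\ell\in\Lambda_{d,\sigma}$. In particular, $\beta_n(P)\le d/(d+n)$ for every log-concave $\varrho$, and $\gap_\pi(P)\ge G(d,m)$ whenever $\varrho^{-1/(d+m)}$ is convex for some $m>0$. These bounds are attained in every dimension.
\end{corollary}
\begin{proof}
The sets $K_w:=\{\varrho>0,\ w_\sigma(U)<w\}$ satisfy $K_{(1-t)w+tw'}\supset(1-t)K_w+tK_{w'}$. By the Brunn--Minkowski inequality, $\operatorname{vol}(K_w)^{1/d}$ is concave in $w$ where it is positive. The example after Definition \ref{def:class}, with $k=d$, attains the bounds.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $m>0$, and let $\chi$ be a positive measurable function on the unit sphere for which the respective density below is integrable. Write $x=r\vartheta$ with $r=\norm{x}$.
\begin{enumerate}[(i)]
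\item For $k$-PSS and $\varrho(x)=r^{k-d}\exp(-\chi(\vartheta)r^m)$, one has $\beta_n(P)=k/(k+nm)$ for all $n$.
\item For USS and $\varrho(x)=(1+\chi(\vartheta)r^2/m)^{-(d+m)/2}$, one has
\[
\beta_n(P)=\frac{d(d+m)}{(d+j)(d+m-j)},\qquad j:=\min\{2n,m/2\}.
\]
In particular,
\[
\gap_\pi(P)=\frac{m^2}{(2d+m)^2}\ \text{ for }m\le4,\qquad\gap_\pi(P)=\frac{2(m-2)}{(d+2)(d+m-2)}\ \text{ for }m\ge4 .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $a=0$. Integration in polar coordinates gives $V(s)\propto s^{k/m}$ in (i) and $V(s)\propto(e^{2s/(d+m)}-1)^{d/2}$ in (ii). So $\ell$ is extremal in $\Lambda_{k/m,0}$ and in $\Lambda_{d/2,\,2/(d+m)}$, respectively.
\end{proof}

\begin{discussion}\
\begin{enumerate}[(a)]
\item USS commutes with translations. So its gap is exactly $2/(d+2)$ for every Gaussian distribution on $\R^d$, and (ii) covers every multivariate $t$-distribution. For all $m>2$ the exact value exceeds the estimate $G(d,m)$ of \cite[Theorem 3.9]{Schaer}. By Corollary \ref{cor:USS}, that estimate is instead the optimal bound over all targets with convex $\varrho^{-1/(d+m)}$.
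\item For $\varrho_1(x)=\exp(-\phi(\norm{x}^m))$ with $\phi$ convex and strictly increasing to infinity, \cite[Theorem 3.5]{Schaer} bounds the gap of $k$-PSS from below by $m/(k+m)$. Sharpness was supported there only numerically. Here $V\propto(\phi^{-1})^{k/m}$, so by Theorem \ref{thm:main} the bound is attained if and only if $\phi$ is affine.
\item For the standard $t$-distribution, \eqref{eq:poincare} is the radial case of a weighted Poincar\'e inequality for generalized Cauchy measures. The two regimes in (ii) correspond to those known for that inequality \cite{BJM,Huguet}.
\end{enumerate}
\end{discussion}

\subsection{$k$-PSS for Rotationally Invariant Targets}

The slices of PSS for a $t$-distribution have no closed form, which blocked the analysis in \cite{Schaer}. Theorem \ref{thm:main} needs only convexity.

\begin{theorem}\label{thm:PSS}
Let $1\le k\le d$ and $m\in(0,\infty]$. Let $W$ be a convex function on $(0,\infty)$, which may take the value $\infty$. Suppose that $\varrho(x)=W(\norm{x})^{-(d+m)}$ with $W>0$ if $m<\infty$, and that $\varrho(x)=e^{-W(\norm{x})}$ if $m=\infty$. Then $k$-PSS has $\ell\in\Lambda_{k,1/(k+m)}$, and so $\gap_\pi(P)\ge G(k,m)$. For the standard $t$-distribution with $m\le2$ degrees of freedom,
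\[
\gap_\pi(P)=\frac{m^2}{(2k+m)^2}.
\]
\end{theorem}
\begin{proof}
Let $\sigma:=1/(k+m)$ and $r:=\norm{x}$. If $m<\infty$, then $\varrho_1^{-\sigma}=W(r)^pr^{1-p}$ with $p:=(d+m)/(k+m)\ge1$. This is convex in $r$, because $(u,r)\mapsto u^pr^{1-p}$ is jointly convex and increasing in $u$. If $m=\infty$, then $U=W(r)-(d-k)\log r$ is convex in $r$.

In both cases the radii with $w_\sigma(U)<w$ form an interval whose lower end $r_-(w)$ is convex in $w$ and whose upper end $r_+(w)$ is concave in $w$. Moreover $V^{1/k}\propto(r_+^k-r_-^k)^{1/k}$ at $w=w_\sigma(s)$. By Minkowski's inequality, $(u,v)\mapsto(v^k-u^k)^{1/k}$ is concave on $\{0\le u\le v\}$. It decreases in $u$ and increases in $v$, so $\ell\in\Lambda_{k,\sigma}$.

For the $t$-distribution take $W(r)=\sqrt{1+r^2/m}$. Then $r^{k+m}\varrho_1$ has a finite positive limit as $r\to\infty$, and hence so has $t^{k\sigma}\ell(t)$ as $t\to0$. If $m\le2$, then $\gamma_*\le1$, and Theorem \ref{thm:main} gives equality.
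\end{proof}

\begin{discussion}\
\begin{enumerate}[(a)]
\item For PSS the bound $G(1,m)$ does not depend on $d$. For the standard Cauchy distribution the gap is $1/9$ in every dimension. This accounts for the good empirical performance that was left unexplained in \cite[Discussion 2.8(f)]{Schaer}. For $m=\infty$ we recover the bound $1/2$ of \cite{RS}, without smoothness assumptions.
\item For $m<\infty$, the bound $G(1,m)$ is attained in every dimension by $\varrho(x)=\norm{x}^{-(d+m)}\,\I(\norm{x}\ge1)$, whose level set function is extremal.
\item For PSS on the standard $t$-distribution with $m>2$ and $d\ge2$ we do not determine the gap exactly. By \eqref{eq:G} and the last part of Step 5, it lies between $(m-1)/(2m)$ and $m^2/(m+2)^2$.
\end{enumerate}
\end{discussion}

\section{Entropy Contraction}\label{sec:KL}

We return to the hypothesis of \eqref{eq:known}. Under it, $\norm{\varrho_1}_\infty:=e^{-a}$, the $\pi$-essential supremum of $\varrho_1$, is finite by Lemma \ref{lem:reg}.

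\begin{theorem}\label{thm:KL}
Let $k>0$ and $\ell\in\Lambda_{k,0}$. Then for every initial distribution $\xi$,
\begin{equation}\label{eq:KL}
\KL(\xi P\,|\,\pi)\le\frac k{k+1}\KL(\xi\,|\,\pi).
\end{equation}
If $\ell$ is extremal, the constant cannot be lowered. Moreover, for all $n\ge1$ and all $x$ with $0<\varrho_1(x)\le\norm{\varrho_1}_\infty$,
\begin{equation}\label{eq:point}
\KL(P^n(x,\cdot)\,|\,\pi)\le\Big(\frac k{k+1}\Big)^n\Big(\log\frac{\norm{\varrho_1}_\infty}{\varrho_1(x)}+\log\Gamma(k+1)+k\Big).
\end{equation}
\end{theorem}

\begin{proof}
If $S$ has density $h\tau$, then the new state has density $Ah$ with respect to $\pi$. We show that this half of the transition already contracts, that is,
\begin{equation}\label{eq:half}
\int Ah\log Ah\dd\pi\le\frac k{k+1}\int(h\log h)\,\tau\dd s\qquad\text{for all }h\ge0\text{ with }\int h\tau\dd s=1 .
\end{equation}
By Jensen's inequality the threshold step does not increase relative entropy, so \eqref{eq:half} implies \eqref{eq:KL}.

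\medskip\noindent\emph{Step 1: Reduction.}
We may assume that $h$ and $1/h$ are bounded. Indeed, one can replace $h$ by normalized versions of $\min\{\max\{h,1/j\},j\}$ and let $j\to\infty$, using Fatou's lemma on the left of \eqref{eq:half} and dominated convergence on the right. Let $g$ be as in Lemma \ref{lem:key}. The first identity in \eqref{eq:key}, applied to $g\log g$, gives
\[
H:=\int g\log g\dd\nu=\int(h\log g+h-g)\,\tau\dd s .
\]
Hence $\int(h\log h)\tau\dd s=H+\int J\tau\dd s$, where
\begin{equation}\label{eq:J}
J:=h\log(h/g)+g-h=\sup_{v\in\R}\big[g\,(1-e^{-v})-hv\big]\ \ge0 .
\end{equation}
So \eqref{eq:half} is equivalent to $H\le k\int J\tau\dd s$.

\medskip\noindent\emph{Step 2: Transport.}
The function $\psi=V^{1/k}$ is concave and non-decreasing on $(a,\infty)$. Let $\kappa:=\sup\psi\in(0,\infty]$ and $\phi(r):=\inf\{s>a:\psi(s)>r\}$ for $0<r<\kappa$. Then $\phi$ is convex and non-decreasing. It equals $a$ for $r\le\psi(a+)$, and for larger $r$ it is strictly increasing with $V(\phi(r))=r^k$. It maps the probability measure $\omega(\mathrm dr):=kr^{k-1}e^{-\phi(r)}\dd r$ on $(0,\kappa)$ to $\nu$.

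Put $u:=g\circ\phi$, so that $H=\int u\log u\dd\omega$. Let $\Phi$ be the increasing bijection of $(0,\kappa)$ that maps $u\,\omega$ to $\omega$. Both densities are continuous and positive, so $\Phi$ is continuously differentiable and
\[
u(r)\,r^{k-1}e^{-\phi(r)}=\Phi(r)^{k-1}e^{-\phi(\Phi(r))}\,\Phi'(r).
\]
Write $\Phi(r)=re^{-v(r)}$. Taking logarithms, and using convexity of $\phi$ and $\log(1-t)\le-t$, we get
\[
\log u=\phi(r)-\phi(re^{-v})-kv+\log(1-rv')\le r\phi'(r)(1-e^{-v})-r^{1-k}(r^kv)' .
\]
We integrate this against $u\,\omega$ over $[r_1,r_2]\subset(0,\kappa)$, and we integrate the last term by parts. Since $(ue^{-\phi})'=-h(\phi)e^{-\phi}\phi'$ a.e., the result is
\begin{align*}
\int_{r_1}^{r_2}u\log u\dd\omega+k\big[r^kv\,u\,e^{-\phi}\big]_{r_1}^{r_2}
&\le k\int_{r_1}^{r_2}\big[g(\phi)(1-e^{-v})-h(\phi)\,v\big]\,r^ke^{-\phi}\phi'\dd r\\
&\le k\int J\tau\dd s .
\end{align*}
The second inequality uses \eqref{eq:J} and the substitution $s=\phi(r)$.

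It remains to remove the boundary terms. We have $\phi\ge a$, and $\phi$ grows at least linearly if $\kappa=\infty$, so $\log r$ is $\omega$-integrable. Therefore
\[
k\int_0^\kappa r^k|v|\,u\,e^{-\phi}\,\frac{\mathrm dr}r=\int|v|\,u\dd\omega\le\int|\log r|\,u\dd\omega+\int|\log r|\dd\omega<\infty .
\]
So the boundary terms tend to zero along some sequence $r_1\to0$ and, if $\kappa=\infty$, along some sequence $r_2\to\infty$. If $\kappa<\infty$, then $v(r_2)\to0$ as $r_2\to\kappa$, and the other factors are bounded. This proves \eqref{eq:half}.

\medskip\noindent\emph{Step 3: Starting from a point.}
From the state $x$, the variable $S$ has density $h\tau$ with $h(s)=e^{U(x)}\,\I(s>U(x))/V(s)$. As $U(x)\ge a$,
\[
\int(h\log h)\,\tau\dd s\le U(x)-\E\log V(a+E).
\]
Both $V(a+t)$ and $t^k/V(a+t)$ are non-decreasing in $t>0$, the latter by concavity of $\psi$. Also $\E\,V(a+E)=e^a$. Chebyshev's association inequality and Jensen's inequality give
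\[
\Gamma(k+1)=\E\,E^k\ge e^a\,\E\frac{E^k}{V(a+E)}\ge\exp\big(a+k\,\E\log E-\E\log V(a+E)\big).
\]
Since $\E\log E>-1$, we get $\int(h\log h)\tau\dd s\le U(x)-a+\log\Gamma(k+1)+k$. Apply \eqref{eq:half} once and \eqref{eq:KL} another $n-1$ times to obtain \eqref{eq:point}.

\medskip\noindent\emph{Step 4: Optimality.}
Let $\ell$ be extremal, without loss of generality with $a=0$. Then $\nu$ is the gamma distribution with shape $k$. For $L>1$ let $\xi_L:=L^{-k}e^{(1-1/L)U}\pi$. Then $\KL(\xi_L\,|\,\pi)=k(L-1-\log L)$, and $U$ has mean $kL$ under $\xi_L$. By Step 5 of the proof of Theorem \ref{thm:main}, $U$ has mean $\frac k{k+1}(kL+1)$ under $\xi_LP$. For $0<t<1$, the variational formula for relative entropy gives
\[
\KL(\xi_LP\,|\,\pi)\ge t\,\frac k{k+1}(kL+1)+k\log(1-t).
\]
Divide by $\KL(\xi_L\,|\,\pi)$, let $L\to\infty$, and then let $t\to1$.
\end{proof}

\begin{discussion}\
\begin{enumerate}[(a)]
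\item Expanding \eqref{eq:half} to second order around $h=1$ gives $\beta_1(P)\le k/(k+1)$. So \eqref{eq:known} is the linearization of \eqref{eq:half}.
\item By Corollary \ref{cor:USS}, the theorem applies with $k=d$ to USS for every log-concave target. By Pinsker's inequality, the chain started at $x$ is within $\eps$ of $\pi$ in total variation as soon as $n\ge1$ and
\[
n\ge(d+1)\log\frac{\log(\norm{\varrho}_\infty/\varrho(x))+\log d!+d}{2\eps^2}.
\]
By Theorem \ref{thm:PSS}, each step of PSS at least halves the relative entropy for every rotationally invariant target that is log-concave along rays.
\item No contraction of this kind holds on $\Lambda_{k,\sigma}$ when $\sigma=1/(k+m)>0$. Let $\ell$ be extremal, take $R$ and $Y$ as in Step 5 of the proof of Theorem \ref{thm:main}, and let $\xi_L:=\pi(\,\cdot\mid R>L)$. As $\pi(R>L)$ is of order $L^{-m}$, we have $\KL(\xi_L\,|\,\pi)=m\log L+O(1)$. One transition takes $R$ to at least $YR$, so $\xi_LP(R>L^{1-\eps})\to1$ for each $\eps\in(0,1)$. Hence $\KL(\xi_LP\,|\,\pi)\ge(1-\eps-o(1))\,m\log L$.
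\item Step 2 adapts the transport proof of logarithmic Sobolev inequalities due to Cordero-Erausquin \cite{CE}. Transport maps were used in \cite{ALZ} to prove entropy contraction of random-scan Gibbs samplers under strong log-concavity. For extremal $\ell$ and integer $k$, the variables $U(X)-a$ and $S-a$ are sums of $k$ and $k+1$ independent exponentials, and \eqref{eq:half} then also follows from the strong data processing inequality of Kamath and Nair \cite{KN}.
\end{enumerate}
\end{discussion}

\appendix
\section{Auxiliary Results}\label{app}

\begin{lemma}\label{lem:minmax}
For every slice sampler, $\beta_n(P)=\sup_F\min_{0\ne h\in F}\norm{Ah}_\pi^2/\norm{h}_\tau^2$, where $F$ runs through the $(n+1)$-dimensional subspaces of $L_2(\tau)$ that consist of bounded functions.
\end{lemma}
\begin{proof}
We have $\langle Pf,f\rangle_\pi=\norm{A^*f}_\tau^2$. Suppose $\norm{A^*f}_\tau\ge c\norm{f}_\pi$ on a subspace, with $c>0$. Then its image under $A^*$ has the same dimension, and $h=A^*f$ satisfies $\norm{Ah}_\pi\norm{f}_\pi\ge\norm{h}_\tau^2\ge c\norm{h}_\tau\norm{f}_\pi$. The same argument works with $A$ and $A^*$ exchanged. Approximating a basis by bounded functions shows that the restriction to such functions does not change the supremum.
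\end{proof}

\begin{lemma}\label{lem:reg}
Let $\ell\in\Lambda_{k,\sigma}$. Then $a>-\infty$, the function $V$ is locally Lipschitz on $(a,\infty)$, and there is $b\in[a,\infty]$ such that its right derivative $V'$ is positive on $(a,b)$ and zero on $(b,\infty)$.

If $b>a$, then $q:=V/V'$ is right-continuous and locally bounded away from zero on $(a,b)$, and it has bounded variation on $(a,b']$ for each $b'<b$. The measure $\Delta=\mathrm dq-(1/k-\sigma q)\dd s$ on $(a,b)$ is non-negative. If $b=\infty$ and $\Delta=0$, then $\psi$ is affine.
\end{lemma}
\begin{proof}
Suppose $a=-\infty$. If $\sigma\le0$, then $\psi$ is positive, concave and non-decreasing on an interval unbounded below, and hence constant. If $\sigma>0$, concavity gives $\psi(w)\ge c\,(w+1/\sigma)$ near $-1/\sigma$ for some $c>0$, so $\tau(s)$ is at least a positive multiple of $e^{(k\sigma-1)s}$ near $-\infty$. In both cases $\tau$ is not integrable, a contradiction. The claims on $V$ and $b$ hold because $\psi$ is concave and non-decreasing.

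Let $\psi'$ be the right derivative of $\psi$, and let $w_1<w_2$ lie in $w_\sigma((a,b))$. Concavity gives
\[
\frac{\psi(w_2)}{\psi'(w_2)}\ge\frac{\psi(w_1)+\psi'(w_2)(w_2-w_1)}{\psi'(w_2)}\ge\frac{\psi(w_1)}{\psi'(w_1)}+w_2-w_1 .
\]
Since $ke^{\sigma s}q(s)=(\psi/\psi')(w_\sigma(s))$, the function $ke^{\sigma s}q(s)-w_\sigma(s)$ is non-decreasing and right-continuous. Its Stieltjes measure is $ke^{\sigma s}\Delta$. In particular $e^{\sigma s}q(s)$ is positive and increasing, which gives the claims on $q$. If $b=\infty$ and $\Delta=0$, then $\psi/\psi'=w-w_0$ for a constant $w_0$, so $\psi$ is a multiple of $w-w_0$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\ell\in\Lambda_{k,\sigma}$ and $b>a$, and use the notation of Step 1 of the proof of Theorem \ref{thm:main}. If $\lambda_{n+1}<\lambda<\infty$, then $\norm{f}_\nu^2\le\lambda M(f)$ on some $(n+1)$-dimensional subspace of $\D\subset L_2(\nu)$.
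\end{lemma}
\begin{proof}
Pick $\lambda'\in(\lambda_{n+1},\lambda)$. By Lemma \ref{lem:minmax}, there is an $(n+2)$-dimensional space of bounded $h$ on which $\norm{h}_\tau^2\le(1+\lambda')\norm{Ah}_\pi^2$. Pass to an $(n+1)$-dimensional subspace of centered functions. By Lemma \ref{lem:key}, the corresponding $g$ form an $(n+1)$-dimensional space of centered functions in $L_2(\nu)$, and $\norm{g'}_\tau^2\le\lambda'\norm{g}_\nu^2$ on it.

The measure $\nu$ is concentrated on $[a,b)$, so $\D$ is dense among the centered functions of $L_2(\nu)$. Given $\eps\in(0,1)$, approximating a basis therefore yields a linear map $g\mapsto f\in\D$ with $\norm{f-g}_\nu\le\eps\norm{g}_\nu$. This map is injective. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
(1-\eps)\norm{g}_\nu^2\le\int fg\dd\nu=-\int_a^byg'\dd s\le\sqrt{M(f)}\,\norm{g'}_\tau\le\sqrt{\lambda'M(f)}\,\norm{g}_\nu .
\]
Thus $\norm{f}_\nu^2\le\big(\frac{1+\eps}{1-\eps}\big)^2\lambda'M(f)$, which is at most $\lambda M(f)$ for small $\eps$.
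\end{proof}

\end{document}
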